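\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathtt{B}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title[Double hypergeometric processes beyond interlacing]{Double hypergeometric L\'evy processes beyond interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyprianou, Pardo and Vidmar showed that a quotient of four gamma functions is a complete Bernstein function when its zeros and poles interlace, and left open whether it can be a Bernstein function otherwise. We find all parameters for which it is a Bernstein function, and all for which two such quotients are the Wiener--Hopf factors of a L\'evy process. Their conjecture on the ricocheted stable process follows. We also give a sufficient condition for any number of gamma factors.
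\end{abstract}

\keywords{L\'evy processes; Wiener--Hopf factorisation; Bernstein functions; gamma quotients; ricocheted stable process}
\subjclass[2020]{60G51, 33B15, 33C05}
\maketitle

\section{Introduction}

Let $(\xi_t,t\geq0)$ be a real-valued L\'evy process, possibly killed, and write $\mathbf{E}[\e^{\ii\theta\xi_t}]=\e^{-t\Psi(\theta)}$. The functions $\Psi$ that arise in this way, the characteristic exponents, are those of the form
\begin{equation}\label{LK}
\Psi(\theta)=a_0+\ii a_1\theta+a_2\theta^2+\int_{\R\setminus\{0\}}\big(1-\e^{\ii\theta x}+\ii\theta x\one_{(|x|<1)}\big)\Pi(\dd x),
\end{equation}
with $a_0,a_2\geq0$, $a_1\in\R$ and $\int(1\wedge x^2)\Pi(\dd x)<\infty$. Unless it vanishes identically, $\Psi$ has a Wiener--Hopf factorisation
\begin{equation}\label{WHF}
\Psi(\theta)=\Phi^+(-\ii\theta)\Phi^-(\ii\theta),\qquad\theta\in\R,
\end{equation}
in which $\Phi^\pm$ are the Laplace exponents of the ladder height processes \cite[Chapter~6]{kyprianou}. Each is a Bernstein function, that is, a function
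\[
z\mapsto q+dz+\int_{(0,\infty)}(1-\e^{-zs})\Upsilon(\dd s)
\]
with killing rate $q\geq0$, drift $d\geq0$ and L\'evy measure $\Upsilon$. A Bernstein function is called complete if $\Upsilon$ has a completely monotone density.

Vigon \cite{vigon} proposed to read \eqref{WHF} from right to left. He characterised the pairs of Bernstein functions, called friends, for which the right-hand side is a characteristic exponent. He also showed that any two philanthropists, meaning Bernstein functions with a non-increasing L\'evy density, are friends. Quotients of two gamma functions lead in this way to the hypergeometric L\'evy processes \cite{KP}. Kyprianou, Pardo and Vidmar \cite{KPV} went on to
\begin{equation}\label{doublebeta}
\B(\p;z)=\frac{\Gamma(z+\alpha)\Gamma(z+\beta)}{\Gamma(z+\gamma)\Gamma(z+\delta)},\qquad\p=(\alpha,\beta,\gamma,\delta).
\end{equation}
Their main theorem states that, for positive parameters no two of which differ by an integer, \eqref{doublebeta} is a complete Bernstein function exactly when its zeros and poles interlace. The resulting double hypergeometric L\'evy processes have since been used for growth-fragmentations \cite{watson} and in optimal stopping \cite{SWX}.

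A Wiener--Hopf factor need not be complete, however. It is left open in \cite{KPV} whether \eqref{doublebeta} can be a Bernstein function without being a complete one. For the same reason, the factorisation for Budd's ricocheted stable process \cite{budd} is proved there in only part of its parameter range, and conjectured in the rest.

Our objective is to remove the interlacing hypothesis. We determine when \eqref{doublebeta} is a Bernstein function, when it is a philanthropist, when it is special, and when two such functions are friends. The first answer is a short list of linear inequalities. The others may require the sign of a hypergeometric expression at one point, and we prove that polynomial inequalities cannot replace this test. The linear inequalities extend, as a sufficient condition, to
\begin{equation}\label{multi}
\Phi_n(z)=\prod_{i=1}^n\frac{\Gamma(z+\alpha_i)}{\Gamma(z+\gamma_i)}.
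\end{equation}

Apart from \cite{KPV}, the closest earlier work concerns the balanced case $\alpha+\beta=\gamma+\delta$. Bosch and Simon \cite{BS} met this case when studying negative powers of beta variables, and treated it with Gauss' summation formula, which is our starting point too. On this hyperplane the positivity and monotonicity statements below are essentially theirs. In particular, for $\p=(a+s,a+b,a,a+b+s)$ our inequality \eqref{quadratic} becomes their condition $2a+b+s+bs\geq1$. Salazar \cite{salazar} recently decided several balanced cases with an integer parameter, in response to a question of Baricz. Complete monotonicity of \eqref{multi}, as opposed to the Bernstein property, has a larger literature; see \cite{alzer,dufresne,karp1}. The factorial series that we use for \eqref{multi} is due to N{\o}rlund \cite{norlund}; see also \cite{karp2}.

Section~\ref{sec:results} states the results and Section~\ref{sec:ricochet} applies them to the ricocheted stable process. The proofs are collected in Section~\ref{sec:proofs}.

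\section{Double beta subordinators and their friends}\label{sec:results}

We first fix some notation. For $\p=(\alpha,\beta,\gamma,\delta)\in\R^4$ put
\[
\kappa=\alpha+\beta-\gamma-\delta,
\]
and let $\p+t$ be the result of adding $t$ to each entry. We call $\p$ \emph{ordered} if $0\leq\alpha\leq\beta$ and $0\leq\gamma\leq\delta$. Any non-negative quadruple can be ordered without changing \eqref{doublebeta}. Throughout, $w=1-\e^{-s}$ for $s>0$. With $(a)_k$ the Pochhammer symbol, set
\[
T_k(a,b)=\frac{(a)_k(b)_k}{k!},\qquad \mathbf{F}(a,b;c;w)=\sum_{k=0}^\infty T_k(a,b)\frac{w^k}{\Gamma(c+k)}.
\]
Thus $\mathbf{F}={_2F_1}/\Gamma(c)$, which is entire in $a,b,c$. Finally, let
\begin{equation}\label{g}
g_\p(s)=\e^{-\beta s}w^{-\kappa-1}\,\mathbf{F}(\gamma-\alpha,\delta-\alpha;-\kappa;w),\qquad s>0.
\end{equation}
Note that $g_{\p+t}(s)=\e^{-ts}g_\p(s)$.

\begin{theorem}\label{thm:bernstein}
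Let $\p$ be ordered. Then $\Phi=\B(\p;\cdot)$ is a Bernstein function if and only if
\begin{equation}\label{range}
\gamma\leq\alpha\leq\min(\delta,\gamma+1)\qquad\text{and}\qquad0\leq\kappa\leq1.
\end{equation}
In that case:

{\tt a)} the associated subordinator has killing rate $q=\Phi(0+)$, drift $d=\one_{(\kappa=1)}$ and L\'evy density $f=-g_\p$;

{\tt b)} its potential measure has an atom of mass $\one_{(\kappa=0)}$ at the origin, and density $u=g_{(\gamma,\delta,\alpha,\beta)}$ on $(0,\infty)$.
\end{theorem}

Write $\BB$ for the set of ordered quadruples satisfying \eqref{range}. The first condition asks only that the rightmost pole lie between the two rightmost zeros. To compare it with interlacing, fix $\gamma$ and let $\delta-\gamma$ range over $[k,k+1]$ for an integer $k\geq2$. This part of $\BB$ has volume $1$, while the interlacing quadruples of \cite[Theorem~2.1]{KPV} form two simplices of volume $1/6$ each.

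As an example, $\Gamma(z+a)\Gamma(z+b)/(\Gamma(z)\Gamma(z+a+b))$ with $a,b>0$, the quotient in Baricz's question, is a Bernstein function if and only if $a\wedge b\leq1$. For $a=b<1$ it has double poles and so is not complete.

Recall that a Bernstein function $\Phi$ is special if $z/\Phi(z)$ is also a Bernstein function. Let $\PP$ be the set of $\p\in\BB$ for which $f$ is non-increasing. The next two results assume $\alpha>0$. This excludes only quotients with a pole at the origin, because a factor $\Gamma(z)$ common to the numerator and the denominator can be replaced by $\Gamma(z+1)$.

\begin{proposition}\label{prop:monotone}
Let $\p\in\BB$ with $\alpha>0$.

{\tt a)} We have $\p\in\PP$ whenever
\begin{equation}\label{quadratic}
\alpha\beta\geq(1-\gamma)(1-\delta),
\end{equation}
and this inequality holds if $\delta\geq1$ or $\gamma\geq1/2$. When it fails, $\p\in\PP$ if and only if
\[
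f'(s_0)\leq0,\qquad\text{where }s_0=\log\frac{(1-\gamma)(1-\delta)}{\alpha\beta}.
\]

{\tt b)} If $\gamma=0$, then $\Phi$ is special if and only if $\beta\geq1\wedge\delta$. If $\gamma>0$ and $\gamma\delta\geq(1-\alpha)(1-\beta)$, then $\Phi$ is special. In the remaining case it is special if and only if
\[
u'(s_1)\leq0,\qquad\text{where }s_1=\log\frac{(1-\alpha)(1-\beta)}{\gamma\delta}.
\]
\end{proposition}

Now take a second quadruple $\hat\p$, mark everything associated with it by a hat, and consider
\begin{equation}\label{Psi}
\Psi(\theta)=\B(\p;-\ii\theta)\,\B(\hat\p;\ii\theta),\qquad\theta\in\R.
\end{equation}
For $\p,\hat\p\in\BB$ define
\begin{equation}\label{varpi}
\varpi(x)=\hat qf(x)-\hat df'(x)+\int_0^\infty\big(f(x)-f(x+y)\big)\hat f(y)\,\dd y,\qquad x>0,
\end{equation}
and define $\hat\varpi$ by exchanging the two quadruples.

\begin{theorem}\label{thm:levy}
Let $\p$ and $\hat\p$ be ordered, with $\alpha,\hat\alpha>0$.

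{\tt a)} If \eqref{Psi} is a characteristic exponent, then $\p,\hat\p\in\BB$ and \eqref{Psi} is its Wiener--Hopf factorisation.

{\tt b)} Let $\p,\hat\p\in\BB$. If $\p+\hat\gamma\notin\PP$, then $\varpi'+\alpha\varpi$ has at most one zero in $(0,\infty)$; let $x_*$ be this zero, or $0$ if there is none. The function \eqref{Psi} is a characteristic exponent if and only if the condition
\begin{equation}\label{test}
\p+\hat\gamma\in\PP,\quad\text{or else}\quad\varpi(x_*+)\geq0,
\end{equation}
holds both as written and with the two quadruples exchanged. The L\'evy density is then $\varpi(x)$ for $x>0$ and $\hat\varpi(-x)$ for $x<0$.

{\tt c)} For $\p,\hat\p\in\BB$ there is $\tau\in[0,1/2]$, depending only on $\p-\gamma$ and $\hat\p-\hat\gamma$, such that \eqref{Psi} is a characteristic exponent if and only if $\gamma+\hat\gamma\geq\tau$. The bound $1/2$ cannot be lowered.
\end{theorem}

By Proposition~\ref{prop:monotone}, condition \eqref{test} is automatic when
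\begin{equation}\label{explicit}
(\alpha+\hat\gamma)(\beta+\hat\gamma)\geq(1-\gamma-\hat\gamma)(1-\delta-\hat\gamma).
\end{equation}
In particular, if $\gamma+\hat\gamma\geq1/2$, or if $\delta+\hat\gamma\geq1$ and $\hat\delta+\gamma\geq1$, then \eqref{Psi} is a characteristic exponent exactly when both quadruples satisfy \eqref{range}.

When $\beta-\alpha\notin\mathbb{Z}$, the connection formula \cite[15.8.4]{dlmf} writes $f(x)$ as a series in $\e^{-rx}$, $r\in\{\alpha,\beta\}+\mathbb{N}_0$. The operation \eqref{varpi} multiplies each term by $\B(\hat\p;r)$. Hence $\varpi$ is still the combination of two ${_4F_3}$ series found in \cite[Proposition~2.3]{KPV} under interlacing.

We turn to an arbitrary number of factors. For $n=2$, condition \eqref{chain} below is \eqref{range}.

\begin{theorem}\label{thm:multi}
Let $\Phi_n$ be given by \eqref{multi} with non-negative parameters, put $\kappa_j=\sum_{i\leq j}(\alpha_i-\gamma_i)$, and consider the condition
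\begin{equation}\label{chain}
\alpha_j\leq\gamma_{j+1}\quad(1\leq j<n),\qquad0\leq\kappa_j\leq1\quad(1\leq j\leq n).
\end{equation}

{\tt a)} Under \eqref{chain}, $\Phi_n$ is a Bernstein function with a smooth L\'evy density $f$, and $\e^{(\gamma_1-1/2)s}f(s)$ is non-increasing.

{\tt b)} If $\Phi_n$ and $\hat\Phi_m$ both satisfy \eqref{chain} and $\gamma_1+\hat\gamma_1\geq1/2$, then they are the Wiener--Hopf factors of a L\'evy process.

{\tt c)} If $\Phi_n$ is a complete Bernstein function, then \eqref{chain} holds once $(\alpha_i)$ and $(\gamma_i)$ are arranged in non-decreasing order.
\end{theorem}

One would like a description such as \eqref{range} for each of the classes above. Our last result shows that there is none. A set is semialgebraic if it is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{proposition}\label{prop:semialgebraic}
None of the following sets is semialgebraic: $\PP$; the set of $\p\in\BB$ for which $\B(\p;\cdot)$ is special; the set of pairs $(\p,\hat\p)$ for which \eqref{Psi} is a characteristic exponent; and, for any $n\geq3$, the set of parameters for which $\Phi_n$ is a Bernstein function.
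\end{proposition}

It follows that \eqref{chain} is not necessary when $n\geq3$. We do not determine the exact range in that case.

\section{Ricocheted stable processes}\label{sec:ricochet}

Take a strictly stable process with index $\mathsf{a}\in(0,2)$, positivity parameter $\rho=1-\hat\rho$ and jumps of both signs, so that $\mathsf{a}\rho,\mathsf{a}\hat\rho\in(0,1)$. Fix $\mathfrak{r}\in[0,1]$. The ricocheted process $Y^*$ moves like the stable process in $(0,\infty)$. Whenever a jump would land at some $y<0$, it restarts from $-y$ with probability $\mathfrak{r}$ and is killed otherwise. This is a positive self-similar Markov process, and we write $\xi^*$ for the L\'evy process in its Lamperti representation. Put
\[
\sigma=\tfrac12-\mathsf{a}\hat\rho,\qquad b=\tfrac1\pi\arccos(\mathfrak{r}\cos\pi\sigma)\in[|\sigma|,\tfrac12].
\]
By \cite[Proposition~11]{budd} and \cite[Section~4]{KPV}, and with the normalisation used there, $\xi^*$ has characteristic exponent
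\[
\Psi^*(\theta)=2^{\mathsf{a}}\,\B(\p^*;-\ii\theta/2)\,\B(\hat\p^*;\ii\theta/2),
\]
where
\[
\p^*=\Big(\frac{\mathsf{a}}2,\frac{1+\mathsf{a}}2,\frac{b-\sigma}2,1-\frac{b+\sigma}2\Big),\qquad
\hat\p^*=\Big(\frac12,1,\frac{b+\sigma}2,1-\frac{b-\sigma}2\Big).
\]
In \cite[Proposition~4.1]{KPV} this is identified as the Wiener--Hopf factorisation when $\mathfrak{r}\sin(\pi\mathsf{a}\hat\rho)\leq\sin(\pi\mathsf{a}\rho)$. The remarks following that proposition conjecture that the restriction is unnecessary.

\begin{corollary}
For all $\mathsf{a}$, $\rho$ and $\mathfrak{r}$ as above, $\p^*,\hat\p^*\in\BB$. The ascending and descending ladder height processes of $\xi^*$ have Laplace exponents proportional to $\B(\p^*;z/2)$ and $\B(\hat\p^*;z/2)$, respectively.
\end{corollary}

\begin{proof}
Both quadruples are ordered and have a positive first entry. Apply Theorem~\ref{thm:levy}~{\tt a)} to the characteristic exponent $2^{-\mathsf{a}}\Psi^*(2\theta)$.
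\end{proof}

One can also check \eqref{range} by hand. Here $\kappa=\mathsf{a}\rho$, $\hat\kappa=\mathsf{a}\hat\rho$ and $\delta-\gamma=\hat\delta-\hat\gamma=1-b$, while $b\pm\sigma\leq1$ and
\[
b-\sigma\leq\mathsf{a}\hat\rho<\mathsf{a}<1+\mathsf{a}\hat\rho\leq2-b-\sigma.
\]
Moreover $\delta+\hat\gamma=\hat\delta+\gamma=1$, so \eqref{explicit} and its counterpart both hold.

The laws of the extrema of $Y^*$ in \cite[Corollary~4.2]{KPV} are therefore valid for all parameters. For instance, if $b>\sigma$, then $\log(\sup_tY^*_t/Y_0^*)$ has Laplace transform $\B(\p^*;0)/\B(\p^*;z/2)$. Its density is $2\B(\p^*;0)u(2x)$, where $u$ is the potential density for $\p^*$ in Theorem~\ref{thm:bernstein}.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:bernstein}}

Gauss' formula \cite[15.4.20]{dlmf} states that
\[
\mathbf{F}(a,b;c;1)=\frac{\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)},\qquad c-a-b>0.
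\]
Taking $a=\gamma-\alpha$, $b=\delta-\alpha$ and $c=z+\beta-\kappa$ gives, for any $\p\in[0,\infty)^4$,
\begin{equation}\label{gauss}
\B(\p;z)=\sum_{k=0}^\infty T_k(\gamma-\alpha,\delta-\alpha)\frac{\Gamma(z+\beta)}{\Gamma(z+\beta-\kappa+k)},\qquad z>0.
\end{equation}
For real $\nu$ put
\[
\ell_\nu(s)=\e^{-\beta s}\frac{w^{\nu-1}}{\Gamma(\nu)}.
\]
Then $\ell_\nu\geq0$ for $\nu\geq0$, and $\ell_\nu\leq0$ for $-1\leq\nu\leq0$. By the beta integral,
\begin{equation}\label{betaint}
\int_0^\infty\e^{-zs}\ell_\nu(s)\,\dd s=\frac{\Gamma(z+\beta)}{\Gamma(z+\beta+\nu)},\qquad\nu>0,\ z>0.
\end{equation}

\begin{lemma}\label{lem:series}
Let $0\leq\kappa\leq1$, $\beta\geq\kappa$, $c_0=1$ and $c_k\leq0$ for $k\geq1$. Suppose that
\[
\Phi(z)=\sum_{k=0}^\infty c_k\frac{\Gamma(z+\beta)}{\Gamma(z+\beta-\kappa+k)}
\]
converges and is positive for $z>0$. Then $\Phi$ is a Bernstein function with drift $\one_{(\kappa=1)}$ and L\'evy density $f=-\sum_kc_k\ell_{k-\kappa}$. The last series may be differentiated termwise any number of times.
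\end{lemma}

\begin{proof}
For $0<y<z$ and $\nu\geq-1$,
\[
\frac{\Gamma(z+\beta)}{\Gamma(z+\beta+\nu)}-\frac{\Gamma(y+\beta)}{\Gamma(y+\beta+\nu)}
=\one_{(\nu=-1)}(z-y)-\int_0^\infty(\e^{-ys}-\e^{-zs})\ell_\nu(s)\,\dd s.
\]
This follows from \eqref{betaint} for $\nu>0$, extends analytically to $\nu>-1$, and is immediate for $\nu=-1$. Every term $-c_k\ell_{k-\kappa}$ is non-negative, including the one with $k=0$. Tonelli's theorem therefore gives
\[
\Phi(z)-\Phi(y)=\one_{(\kappa=1)}(z-y)+\int_0^\infty(\e^{-ys}-\e^{-zs})f(s)\,\dd s.
\]
As $y\downarrow0$, $\Phi(y)$ decreases to a non-negative limit, and monotone convergence yields the Bernstein representation. In particular $f$ is finite almost everywhere. So the power series in $w$ that defines it has radius of convergence at least $1$.
\end{proof}

Assume \eqref{range}. Then $\gamma-\alpha\in[-1,0]$ and $\delta-\alpha\geq0$, so $T_k(\gamma-\alpha,\delta-\alpha)\leq0$ for $k\geq1$. Also $\beta-\kappa=\gamma+\delta-\alpha\geq0$. Lemma~\ref{lem:series} and \eqref{gauss} give the Bernstein property and {\tt a)}. For {\tt b)}, apply \eqref{gauss} to $(\gamma,\delta,\alpha,\beta)$:
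\[
\frac1{\Phi(z)}=\sum_{k=0}^\infty T_k(\alpha-\gamma,\beta-\gamma)\frac{\Gamma(z+\delta)}{\Gamma(z+\delta+\kappa+k)}.
\]
The coefficients are non-negative, so the Laplace transform can be inverted termwise by \eqref{betaint}. When $\kappa=0$ the first term equals $1$ and gives the atom.

Conversely, suppose that $\Phi$ is a Bernstein function. It is non-decreasing and grows at most linearly, and $\Phi(z)\sim z^\kappa$ as $z\to\infty$. Hence $0\leq\kappa\leq1$. The derivative $\Phi'$ is the Laplace transform of a positive measure, and it extends analytically to $\Re z>-\alpha$. A finite abscissa of convergence of such a transform is a singular point \cite[Chapter~II, Theorem~5b]{widder}, so the transform converges on $(-\alpha,\infty)$. Thus either $\Phi$ is a positive constant or $\Phi'>0$ on $(-\alpha,\infty)$.

If $\alpha<\gamma$, then $\Phi(z)\to+\infty$ as $z\downarrow-\alpha$, which is impossible. If $\alpha>\min(\delta,\gamma+1)$, then $-\gamma$ and $-\min(\delta,\gamma+1)$ are two zeros of $\Phi$ in $(-\alpha,\infty)$, counted with multiplicity. This is impossible too, and \eqref{range} follows.\qed

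\subsection{Proof of Proposition~\ref{prop:monotone}}

Write $D=\dd/\dd s$ and $T_{-1}=0$. We use the elementary identities
\begin{gather}
(D+\beta)\ell_\nu=\e^{-s}\ell_{\nu-1}=\ell_{\nu-1}-(\nu-1)\ell_\nu,\label{Dell}\\
T_k(a,b)-(b+k-1)T_{k-1}(a,b)=T_k(a-1,b),\qquad k\geq0.\label{contig}
\end{gather}

\begin{lemma}\label{lem:ode}
For every $\p\in\R^4$, the function $g=g_\p$ satisfies
\begin{gather}
(D+\alpha)g=g_{(\alpha+1,\beta,\gamma,\delta)},\qquad(D+\beta)g=g_{(\alpha,\beta+1,\gamma,\delta)},\label{raise}\\
(D+\alpha)(D+\beta)g=\e^{-s}(D+\gamma-1)(D+\delta-1)g.\label{ode}
\end{gather}
\end{lemma}

\begin{proof}
The function $g$ is symmetric in $\gamma,\delta$. By Euler's transformation \cite[15.8.1]{dlmf} it is also symmetric in $\alpha,\beta$. Since $g=\sum_kT_k(\gamma-\alpha,\delta-\alpha)\ell_{k-\kappa}$, the first equality in \eqref{Dell} gives \eqref{raise}. The second gives
\[
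(D+\gamma-1)\ell_{k-\kappa}=\ell_{k-\kappa-1}-(\delta-\alpha+k)\ell_{k-\kappa},
\]
whence $(D+\gamma-1)g=g_{(\alpha,\beta,\gamma-1,\delta)}$ by \eqref{contig}. The same holds for $\delta$. Both sides of \eqref{ode} are therefore equal to $g_{(\alpha+1,\beta+1,\gamma,\delta)}$.
\end{proof}

\begin{lemma}\label{lem:onepoint}
Let $\p\in\R^4$ with $\kappa\geq-1$ and $\alpha\beta>0$, and let $h\in\{g_\p,-g_\p\}$ be non-negative. If \eqref{quadratic} holds, then $h'\leq0$, and $h'<0$ provided that $h>0$. If \eqref{quadratic} fails, then $h'\leq0$ everywhere if and only if $h'(s_0)\leq0$.
\end{lemma}

\begin{proof}
With $W(s)=\e^{(\alpha+\beta)s}w^{\kappa+2}$, equation \eqref{ode} reads
\begin{equation}\label{sturm}
(Wh')'=\big[(1-\gamma)(1-\delta)\e^{-s}-\alpha\beta\big]\frac{Wh}{w}.
\end{equation}
From \eqref{g},
\begin{equation}\label{initial}
(Wh')(0+)=-(\kappa+1)\lim_{s\downarrow0}w^{\kappa+1}h(s)\leq0.
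\end{equation}
Under \eqref{quadratic} the bracket in \eqref{sturm} is negative for all $s>0$, which proves the first claim. Otherwise the bracket is positive before $s_0$ and negative after it, so $Wh'$ attains its maximum at $s_0$.
\end{proof}

Apply the lemma to $f=-g_\p$. To finish {\tt a)} we check the two sufficient conditions for \eqref{quadratic}. If $\gamma\leq1\leq\delta$, its right-hand side is non-positive. If $\gamma>1$, it follows from $\alpha\geq\gamma$ and $\beta=\delta+\kappa-(\alpha-\gamma)\geq\delta-1$. If $1/2\leq\gamma\leq\delta<1$, then $\alpha\beta\geq1/4\geq(1-\gamma)(1-\delta)$.

For {\tt b)} with $\gamma=0$, note that $z/\Phi(z)$ is the quotient \eqref{doublebeta} for the ordered quadruple $(1\wedge\delta,1\vee\delta,\alpha,\beta)$. For this quadruple \eqref{range} reduces to $1\wedge\delta\leq\beta$. For $\gamma>0$, recall that a Bernstein function is special if and only if its potential measure has a non-increasing density on $(0,\infty)$ \cite[Theorem~11.3]{SSV}. Now apply Lemma~\ref{lem:onepoint} to $u=g_{(\gamma,\delta,\alpha,\beta)}$, for which $\kappa$ is replaced by $-\kappa\geq-1$.\qed

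\subsection{Proof of Theorem~\ref{thm:levy}}

Uniqueness of \eqref{WHF} among pairs of Bernstein functions is proved in \cite{DSTW}. We do not know in advance that our factors are Bernstein functions, so we use the classical Liouville argument instead.

\begin{lemma}\label{lem:liouville}
Let $\Phi$ and $\hat\Phi$ be of the form \eqref{multi}, with non-negative parameters and no pole at $0$. If $\Psi(\theta)=\Phi(-\ii\theta)\hat\Phi(\ii\theta)$ is a characteristic exponent, then $\Phi^+=c\Phi$ and $\Phi^-=\hat\Phi/c$ for some $c>0$.
\end{lemma}

\begin{proof}
On the closed right half-plane, $\Phi$ and $\hat\Phi$ are analytic, vanish at most at $0$, and behave like powers at infinity. The functions $\Phi^\pm$ are continuous there, analytic in the interior, and satisfy
\begin{equation}\label{bounds}
\Phi^\pm(1)(1\wedge\Re z)\leq\Phi^\pm(\Re z)\leq|\Phi^\pm(z)|\leq C(1+|z|).
\end{equation}
They do not vanish on $\ii\R\setminus\{0\}$, because $\Psi(\theta)\neq0$ for $\theta\neq0$. By \eqref{WHF} and Morera's theorem,
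\[
H(z)=\begin{cases}\Phi^+(z)/\Phi(z),&\Re z\geq0,\\ \hat\Phi(-z)/\Phi^-(-z),&\Re z\leq0,\end{cases}
\]
is well defined, analytic and zero-free on $\mathbb{C}\setminus\{0\}$. For some $N$,
\[
|H(z)|\leq C\big(|z|^N+|z|^{-N}\big)\big(1+|\Re z|^{-1}\big).
\]
The function $|H|^{1/2}$ is subharmonic, and the mean of $|\Re\zeta|^{-1/2}$ over the disc $|\zeta-z|<|z|/2$ is $O(|z|^{-1/2})$. Hence $|H(z)|\leq C'(|z|^{N+1}+|z|^{-N-1})$. So $H$ is a Laurent polynomial without zeros, that is, $H(z)=cz^j$ with $j\in\mathbb{Z}$.

Since $H$ is positive on both real half-lines, $c>0$ and $j$ is even. As $z\downarrow0$ we have $\Phi^+(z)=O(z^j)$ and $\Phi^-(z)=O(z^{-j})$, so \eqref{bounds} forces $|j|\leq1$. Thus $j=0$.
\end{proof}

Together with Theorem~\ref{thm:bernstein}, this proves {\tt a)}. The next lemma is a differentiated form of Vigon's theorem of friends \cite{vigon}; see also \cite{DTW}. We include a proof of the version that we need.

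\begin{lemma}\label{lem:friends}
Let $\Phi$ and $\hat\Phi$ be Bernstein functions with characteristics $(q,d,f)$ and $(\hat q,\hat d,\hat f)$, where $f,\hat f\in C^1(0,\infty)$, and define $\varpi,\hat\varpi$ by \eqref{varpi}. Then $\Psi(\theta)=\Phi(-\ii\theta)\hat\Phi(\ii\theta)$ is a characteristic exponent if and only if $\varpi,\hat\varpi\geq0$ almost everywhere. Its L\'evy density is then $\varpi(x)$ for $x>0$ and $\hat\varpi(-x)$ for $x<0$.
\end{lemma}

\begin{proof}
Consider the commuting operators
\begin{align*}
A\varphi(x)&=q\varphi(x)-d\varphi'(x)+\int_0^\infty(\varphi(x)-\varphi(x+y))f(y)\,\dd y,\\
\hat A^*\varphi(x)&=\hat q\varphi(x)+\hat d\varphi'(x)+\int_0^\infty(\varphi(x)-\varphi(x-y))\hat f(y)\,\dd y,
\end{align*}
and put $S(\varphi)=A\hat A^*\varphi(0)$. Then $|S(\varphi)|\leq C\|\varphi\|_{C_b^2}$ and $S(\e^{\ii\theta\cdot})=\Psi(\theta)$. So $S$ is the tempered distribution with Fourier transform $\Psi$.

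If $\varphi\in C_c^\infty(0,\infty)$, then $\hat A^*\varphi$ vanishes near $0$, and
\[
S(\varphi)=-\int_0^\infty f\,\hat A^*\varphi\,\dd x=-\int_0^\infty\varphi\,\varpi\,\dd x.
\]
Fubini's theorem applies here because $f$ is locally Lipschitz and integrable at infinity. The negative half-line is treated symmetrically. Thus, away from the origin, $-S$ is the signed measure $\Pi$ with the density stated in the lemma. If $\Psi$ has the form \eqref{LK}, then $-S$ agrees there with the L\'evy measure, so $\Pi\geq0$.

Conversely, suppose that $\Pi\geq0$. Let $\chi\in C_c^\infty(\R)$ be even, non-increasing on $[0,\infty)$ and equal to $1$ near $0$. The non-negative functions
\[
\frac{x^2}{1+x^2}\big(\chi(\varepsilon x)-\chi(x/\varepsilon)\big),\qquad0<\varepsilon<1,
\]
are bounded in $C_b^2$, so Fatou's lemma gives $\int(1\wedge x^2)\Pi(\dd x)<\infty$. Subtracting the integral in \eqref{LK} from $\Psi$ leaves the Fourier transform of a distribution supported at $0$, which is a polynomial $P$. We have $P(0)=q\hat q$, $P(-\theta)=\overline{P(\theta)}$ and $P(\theta)/\theta^2\to d\hat d$ as $\theta\to\infty$. Hence $\Psi$ has the form \eqref{LK}.
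\end{proof}

Now let $\p,\hat\p\in\BB$. Then $\Phi(\cdot-\gamma)$ and $\hat\Phi(\cdot-\hat\gamma)$ are Bernstein functions, and we give their characteristics the subscript $0$. Thus $f(s)=\e^{-\gamma s}f_0(s)$, $\hat f(s)=\e^{-\hat\gamma s}\hat f_0(s)$ and
\[
\hat q=\hat q_0+\hat d\hat\gamma+\int_0^\infty(1-\e^{-\hat\gamma y})\hat f_0(y)\,\dd y.
\]
With $t=\gamma+\hat\gamma$, formula \eqref{varpi} becomes
\begin{equation}\label{tilt}
\begin{split}
\e^{\gamma x}\varpi(x)={}&\hat q_0f_0(x)+\hat d\big(tf_0(x)-f_0'(x)\big)\\
&+\int_0^\infty\big(f_0(x)-\e^{-ty}f_0(x+y)\big)\hat f_0(y)\,\dd y.
\end{split}
\end{equation}
If $\p+\hat\gamma\in\PP$, then $\e^{-ts}f_0(s)$ is non-increasing, and so $\varpi\geq0$.

Suppose instead that $\p+\hat\gamma\notin\PP$. Then $f'>0$ somewhere, so $\delta<1$ by Proposition~\ref{prop:monotone}. Also $\gamma<\alpha<\delta$, since otherwise $f=-\ell_{-\kappa}$, which is non-increasing. Put
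\[
a=1+\alpha-\gamma\in(1,2),\qquad b=1+\alpha-\delta\in(0,1).
\]
By \eqref{raise},
\[
h:=(D+\alpha)(D+\beta)f=-\e^{-(\beta+1)s}w^{-\kappa-3}\,\mathbf{F}(-a,-b;-\kappa-2;w).
\]
For $k\geq3$ we have $(-a)_k>0>(-b)_k$. So the terms of this series are non-positive for $k\geq3$ and negative for $k\geq4$. The first three terms add up to
\[
\frac1{\Gamma(-\kappa-2)}\Big[1-\frac{ab}{\kappa+2}w-\frac{a(a-1)b(1-b)}{2(\kappa+2)(\kappa+1)}w^2\Big].
\]
The prefactor is non-positive, and the bracket is at least $1-b-b(1-b)/2>0$. Hence $h>0$. Since $h=-g_{(\alpha+1,\beta+1,\gamma,\delta)}$ and $(\alpha+1)(\beta+1)\geq1\geq(1-\gamma)(1-\delta)$, Lemma~\ref{lem:onepoint} gives $h'<0$.

Write \eqref{varpi} as $\varpi=\hat Af$. In the variable $\e^{-s}$, equation \eqref{ode} has a regular singular point at $0$ with exponents $\alpha,\beta>0$. So $f$ and all its derivatives decay exponentially, and we may differentiate \eqref{varpi} under the integral sign. As $\hat\Phi\not\equiv0$, we have $\hat A\varphi(x)>0$ whenever $\varphi>0>\varphi'$ on $[x,\infty)$. Therefore
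\[
(D+\beta)(D+\alpha)\varpi=\hat Ah>0,
\]
which says that $\e^{\beta x}(\varpi'+\alpha\varpi)(x)$ is strictly increasing.

This function is eventually positive. To see it, let $v=f'+\alpha f$. Then $v$ is positive at some point and $\e^{\beta s}v(s)$ is increasing, so $v$ stays positive afterwards. By \eqref{raise}, $v$ solves \eqref{ode} with $\alpha+1$ in place of $\alpha$. The Frobenius expansions then show that $v'/v$ tends to $-\alpha-1$ or $-\beta$ at infinity. Hence $v>0>v'$ on a half-line, and there $\varpi'+\alpha\varpi=\hat Av>0$.

It follows that $\varpi'+\alpha\varpi$ has at most one zero, is negative on $(0,x_*)$, and is positive on $(x_*,\infty)$. So the infimum of $\e^{\alpha x}\varpi(x)$ is its right limit at $x_*$. We have shown that \eqref{test} is equivalent to $\varpi\geq0$, and {\tt b)} follows from Lemma~\ref{lem:friends}.

For {\tt c)}, the right-hand side of \eqref{tilt} is non-decreasing in $t$, and right-continuous by monotone convergence. It is non-negative at $t=1/2$, since $\p-\gamma+1/2\in\PP$ by Proposition~\ref{prop:monotone}. The same is true with the quadruples exchanged. Hence the admissible values of $t$ form a half-line $[\tau,\infty)$ with $\tau\leq1/2$.

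To see that the bound is sharp, take $\hat\p=(1,1,0,1)$. Then $\hat\Phi(z)=z$, $\varpi=-f'$ and $\hat\varpi=0$, so for this $\hat\p$,
\begin{equation}\label{slice}
\text{\eqref{Psi} is a characteristic exponent}\iff\p\in\PP.
\end{equation}
Given $0\leq t<1/2$, let $\p=(t+\varepsilon,t+\varepsilon,t,t+2\varepsilon)$, with $\varepsilon>0$ so small that $\p\in\BB$ and \eqref{quadratic} fails. Here $f>0$, and the limit in \eqref{initial} is zero because $\kappa=0$. By \eqref{sturm}, $f'(s_0)>0$. So $\p\notin\PP$ and $\tau>t$.\qed

\subsection{Proof of Theorem~\ref{thm:multi}}

{\tt a)} Condition \eqref{chain} is invariant under a common shift of the parameters. Replacing $z$ by $z+\gamma_1$ preserves the Bernstein property and multiplies the L\'evy density by $\e^{-\gamma_1s}$. So we may assume that $\gamma_1=0$. Put
\[
\varepsilon_j=\gamma_{j+1}-\alpha_j\geq0,\qquad\mu_j=\alpha_j-\kappa_j,\qquad E_{j,k}(z)=\frac{\Gamma(z+\alpha_j)}{\Gamma(z+\mu_j+k)}.
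\]
Then $\mu_1=0$ and $\mu_{j+1}=\mu_j+\varepsilon_j$. In particular all $\mu_j$, $\alpha_j$ and $\gamma_j$ are non-negative. By \eqref{gauss} for the quadruple $(\alpha_j,\alpha_{j+1},\mu_j+m,\gamma_{j+1})$,
\[
E_{j,m}(z)\frac{\Gamma(z+\alpha_{j+1})}{\Gamma(z+\gamma_{j+1})}=\sum_{l=0}^\infty T_l(m-\kappa_j,\varepsilon_j)E_{j+1,m+l}(z).
\]
Define $c_{1,k}=\one_{(k=0)}$ and
\begin{equation}\label{rec}
c_{j+1,k}=\sum_{m=0}^kc_{j,m}T_{k-m}(m-\kappa_j,\varepsilon_j).
\end{equation}
We have $T_l(-\kappa_j,\varepsilon_j)\leq0$ for $l\geq1$, and $T_l(m-\kappa_j,\varepsilon_j)\geq0$ for $m\geq1$. By induction on $j$, it follows that $c_{j,0}=1$, that $c_{j,k}\leq0$ for $k\geq1$, and that $\Phi_j=\sum_kc_{j,k}E_{j,k}$ on $(0,\infty)$. The rearrangement in the induction step is allowed because all terms with $(m,l)\neq(0,0)$ are non-positive. Lemma~\ref{lem:series}, with $\beta=\alpha_n$ and $\kappa=\kappa_n$, now shows that $\Phi_n$ is a Bernstein function with L\'evy density $f=-\sum_kc_{n,k}\ell_{k-\kappa}$.

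It remains to prove that $f'\leq f/2$. Put $c_{j,-1}=0$ and
\[
\tilde c_{j,k}=c_{j,k}+(\tfrac32-\mu_j-k)c_{j,k-1}.
\]
By \eqref{Dell},
\begin{equation}\label{half}
\tfrac12f-f'=\sum_{k=0}^\infty\tilde c_{n,k}\,\ell_{k-\kappa-1}.
\end{equation}
Insert \eqref{rec} into the definition of $\tilde c_{j+1,k}$, write
\[
\tfrac32-\mu_{j+1}-k=-(\varepsilon_j+k-m-1)+(\tfrac12-\mu_j-m),
\]
and use \eqref{contig}. This gives
\[
\tilde c_{j+1,k}=\sum_{m=0}^k\tilde c_{j,m}T_{k-m}(m-1-\kappa_j,\varepsilon_j).
\]
We claim that
\[
\tilde c_{j,0}=1,\qquad\tilde c_{j,1}\leq\tfrac12,\qquad\tilde c_{j,k}\geq0\quad(k\geq2).
\]
For $j=1$ the sequence is $1,\frac12,0,0,\ldots$. Assume the claim for $j$. Then $\tilde c_{j+1,0}=1$ and $\tilde c_{j+1,1}=\tilde c_{j,1}-(1+\kappa_j)\varepsilon_j\leq1/2$. For $k\geq2$, the terms with $m\geq2$ are non-negative, and those with $m=0,1$ add up to
\[
T_{k-1}(-\kappa_j,\varepsilon_j)\Big[\tilde c_{j,1}-\frac{(1+\kappa_j)(\varepsilon_j+k-1)}{k}\Big].
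\]
Both factors are non-positive, the second because $(k-1)/k\geq1/2$. This proves the claim.

Consequently the terms of \eqref{half} with $k\geq2$ are non-negative. The first two add up to $\ell_{-\kappa}\cdot(\tilde c_{n,1}-(1+\kappa)/w)$, which is again a product of two non-positive factors. Hence $f'\leq f/2$.

{\tt b)} By the proof of {\tt a)}, $\Phi_n(\cdot-\gamma_1)$ and $\hat\Phi_m(\cdot-\hat\gamma_1)$ are Bernstein functions. So \eqref{tilt} holds with $\gamma_1,\hat\gamma_1$ in place of $\gamma,\hat\gamma$. As $t\geq1/2$, both $\e^{-ts}f_0(s)$ and $\e^{-ts}\hat f_0(s)$ are non-increasing, and therefore $\varpi,\hat\varpi\geq0$. Now apply Lemmas~\ref{lem:friends} and~\ref{lem:liouville}.

{\tt c)} Let $\eta(x)$ be the number of zeros minus the number of poles of $\Phi_n$ in $[-x,\infty)$. A non-constant complete Bernstein function maps the upper half-plane into itself \cite[Chapter~6]{SSV}. If it is meromorphic, its zeros and poles are therefore simple and alternate, starting from the right with a zero. Thus $\eta$ takes values in $\{0,1\}$, and this is also true if $\Phi_n$ is constant. It follows that
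\[
N(x):=\#\{i:\gamma_i\leq x\}-\#\{i:\alpha_i\leq x\}=\eta(x)-\eta(x-1)\in\{-1,0,1\}.
\]
For sorted parameters this implies $\alpha_j\leq\gamma_{j+1}$ and $\gamma_j\leq\alpha_{j+1}$. With $y=\alpha_j\vee\gamma_j$, we then have
\[
\kappa_j=\int_{-\infty}^yN(x)\,\dd x=\int_{y-1}^y\eta(x)\,\dd x\in[0,1],
\]
which completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:semialgebraic}}

For $0<t<1/2$ and $\lambda\geq0$ let
\[
\p_\varepsilon=(t+\varepsilon,\ t+\varepsilon+\lambda\varepsilon^2,\ t,\ t+2\varepsilon).
\]
Then $\kappa=\lambda\varepsilon^2$, and $\p_\varepsilon\in\BB$ for small $\varepsilon>0$. The series in $f$ and $u$ are
\[
-\mathbf{F}(-\varepsilon,\varepsilon;-\lambda\varepsilon^2;w)\qquad\text{and}\qquad\mathbf{F}(\varepsilon,\varepsilon+\lambda\varepsilon^2;\lambda\varepsilon^2;w).
\]
Both are analytic in $(\varepsilon,w)$ for $|w|<1$. Inspection of the coefficients shows that both equal
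\[
\varepsilon^2\Big(\lambda+\sum_{k\geq1}\frac{w^k}{k}\Big)+O(\varepsilon^3)=\varepsilon^2(\lambda+s)+O(\varepsilon^3).
\]
So, as $\varepsilon\downarrow0$, both $\varepsilon^{-2}f$ and $\varepsilon^{-2}u$ converge locally uniformly on $(0,\infty)$, with their derivatives, to
\[
\phi(s)=\e^{-ts}\frac{\lambda+s}{1-\e^{-s}}.
\]
For small $\varepsilon$ the one-point tests of Proposition~\ref{prop:monotone} apply. The points $s_0$ and $s_1$ both tend to $2\log r$, where $r=(1-t)/t>1$, and
\[
\frac{\phi'}{\phi}(2\log r)=\frac1{\lambda+2\log r}-\frac r{r^2-1}.
\]
This has the sign of $\Lambda(t)-\lambda$, where
\[
\Lambda(t)=r-\frac1r-2\log r>0.
\]
Let $X$ be either of the first two sets in the proposition. We have shown that, for all small $\varepsilon$, $\p_\varepsilon\in X$ if $\lambda>\Lambda(t)$ and $\p_\varepsilon\notin X$ if $\lambda<\Lambda(t)$. Hence
\[
\Lambda(t)=\inf\{\lambda\geq0:\ \p_\varepsilon\in X\text{ for all sufficiently small }\varepsilon>0\}.
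\]
If $X$ were semialgebraic, the Tarski--Seidenberg theorem \cite[Chapter~2]{BCR} would make $\Lambda$ a semialgebraic function. The logarithm would then be algebraic on $(1,\infty)$, which is false.

By \eqref{slice}, a section of the third set coincides with $\PP$ on $\{\p\in\BB:\alpha>0\}$, so the same argument applies to it. Finally, $z/\B(\p;z)$ is the function $\Phi_3$ with numerator parameters $(\gamma,\delta,1)$ and denominator parameters $(\alpha,\beta,0)$. Adding equal pairs of parameters makes it a function $\Phi_n$ for any $n\geq3$. So the second set is the intersection of $\BB$ with a section of the fourth, and the fourth cannot be semialgebraic either.\qed

\end{document}
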